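# A winding-number proof of $p_u(G_1)+p_c(G_2)=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the main theorem of Grimmett and Li's *Hyperbolic site percolation*. One argument covers the Euclidean and hyperbolic cases. We also prove the theorem's strict-inequality clause, which Grimmett and Li import from a companion paper.

## 1. Introduction

### The theorem

We consider Bernoulli site percolation. For a graph $H$, let $p_c(H)$ and $p_u(H)$ be the infima of those $p$ for which there is almost surely at least one, respectively exactly one, infinite open cluster.

As in [GL1], a *mosaic* is an infinite, locally finite, simple, 2-connected, one-ended, quasi-transitive planar graph $M=(V,E)$, taken with a canonical embedding in the Euclidean or hyperbolic plane. Every such graph has one [LP, Thm 8.25 and its proof]. We identify either plane topologically with $\mathbb R^2$. We use only the following properties of the embedding, which belong to the setting of [GL1]:

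- compact sets meet finitely many vertices and edges;
- every face is the inside of a cycle;
- automorphisms of $M$ permute the faces.

Partition the faces with at least four sides into two classes $F_1,F_2$. Let $G_i$ be $M$ with all diagonals of the faces in $F_i$ added. The partition is required to be quasi-transitive, so that $G_1$ and $G_2$ are quasi-transitive. Then $(G_1,G_2)$ is a *matching pair*. Taking $F_1=\varnothing$ gives the pair $(M,M_*)$, where $M_*$ is the *matching graph*.

**Theorem** ([GL1, Thm 1.1]).

(a) *Every matching pair satisfies $p_u(G_1)+p_c(G_2)=1$.*

(b) *Every mosaic $G$ satisfies $p_u(G)+p_c(G)\ge1$. If $G$ is transitive, equality holds if and only if $G$ is a triangulation.*

### Previous work

The Euclidean formula was proposed by Sykes and Essam [SE] and proved for lattices with suitable symmetries by Kesten [K] and others. Benjamini and Schramm [BS] proved the bond analogue for transitive non-amenable graphs, and Lyons and Peres [LP, Thm 8.31] extended it to quasi-transitive graphs.

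The only proof of the full theorem that I know is that of [GL1]. It encodes the site model as a dependent bond model and has three parts.

1. The amenable case uses Burton–Keane uniqueness, a structure theorem giving a $\mathbb Z^2$ action, the non-coexistence theorem of [S, DRT], and subcritical exponential decay.
2. The non-amenable case uses the classification of primal and dual cluster numbers [LP, Thm 8.30], which rests on mass transport, together with monotonicity of uniqueness.
3. The strict inequality in (b) is taken from [GL2], which studies doubly infinite non-self-touching paths.

Among later results, I recall Li's version of the formula for certain semi-transitive graphs of minimum degree at least 7 [L]. I also recall the theorem of Glazman, Harel and Zelesko [GHZ] that a planar graph cannot have a unique infinite cluster when $p\le\frac12$. Neither statement contains the theorem above. I could not search the literature, and attributions beyond those in [GL1] are from memory.

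### What is new

The new ingredients are two short arguments.

- **Proposition 2** uses winding numbers and Harris's inequality to show that a unique infinite cluster excludes an infinite cluster of the other colour. This removes the bond model, the division by amenability, and every input in items 1 and 2 except exponential decay.
- **Lemma 6** moves a pivotal site to any prescribed neighbour. With the standard Aizenman–Grimmett interpolation, it replaces the appeal to [GL2].

The known short proof of exponential decay is included as an appendix. Beyond elementary probability and plane topology, we then need only the following textbook facts about product measures [G].

- *Harris:* increasing events are positively correlated.
- *Russo:* the probability of an increasing event is an affine function of the parameter of any one site, with slope the probability that this site is pivotal.
- *BK* (appendix only): two increasing events depending on finitely many sites occur disjointly with probability at most the product of their probabilities.
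- Graphs of bounded degree have $p_c>0$.

## 2. Preliminaries

The vertices of each face of $M$ form a clique in $G_1$ or $G_2$. Hence face sizes are bounded, say by $\ell$.

The graph $M$ contains a doubly infinite geodesic. Indeed, take geodesics of length $2n$, move their midpoints into a fixed finite set by automorphisms, and pass to a subsequential limit.

Following [K], put a *centre* in each face with at least four sides and join it to all vertices of that face. This gives a simple plane triangulation $T\supseteq M$ of bounded degree. A *vertex* is an element of $V$, and a *site* is a vertex or a centre. Paths and cycles are self-avoiding, while walks need not be.

Under $\mathbb P_p$, colour the vertices independently, black with probability $p$ and white otherwise. Colour the centres of $F_1$ black and those of $F_2$ white. A centre makes the same connections as the diagonals of its face, and no two centres are adjacent. So the infinite black clusters of $T$ correspond bijectively to the infinite clusters of $p$-percolation on $G_1$. The infinite white clusters correspond to those of $(1-p)$-percolation on $G_2$.

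A closed walk *surrounds* a site $o$ if it avoids $o$ and has non-zero winding number about $o$. It then shares a site with every infinite path from $o$. A cycle surrounds exactly the sites inside it. Write $\partial K$ for the set of sites outside $K$ that have a neighbour in $K$.

The next lemma is standard.

**Lemma 1.**

(i) *Every finite, non-empty, connected set $K$ of sites is surrounded by a cycle in $\partial K$.*

(ii) *If a colouring of $T$ has no infinite white cluster, then every finite set of sites is surrounded by a black cycle. The same holds with the colours exchanged.*

*Proof.* (i) Add up the anticlockwise boundaries of all faces of $T$ with a corner in $K$. Every edge with an endpoint in $K$ cancels, so what remains is a sum of directed cycles in $\partial K$. Their total winding number is 1 about interior points of the chosen faces, and hence about the sites of $K$. So one of the cycles surrounds a site of $K$. By connectedness it surrounds all of $K$.

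(ii) Enlarge the set to a finite connected set $K$, and add all white clusters meeting $\partial K$. The result is finite and connected, and its boundary is black. Apply (i). ∎

Applying (ii) with all vertices black and all centres white shows that every finite set is surrounded by a cycle of $M$.

## 3. Uniqueness excludes the other colour

**Proposition 2.** *If $\mathbb P_p$-a.s. there is exactly one infinite black cluster, then $\mathbb P_p$-a.s. there is no infinite white cluster.*

*Proof.* We may assume $0<p<1$. Let $I$ be the infinite black cluster. By Harris's inequality and quasi-transitivity,
$$\theta:=\inf_{x\in V}\mathbb P_p(x\in I)>0.$$
Put $\delta=\theta^2/8$ and fix $o\in V$. For a finite set $K\subset V$ containing $o$, let $W_K$ be the event that some black closed walk avoids $K$ and surrounds $o$. We will show that
$$\mathbb P_p(W_K)\ge\delta^2\quad\text{for every }K. \tag{1}$$
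This suffices. As $K\uparrow V$, the events $W_K$ decrease to a tail event, which has probability 1 by (1) and Kolmogorov's zero–one law. So a.s. no infinite white path starts at $o$, and $o$ was arbitrary.

*Step 1: distant vertices connect while avoiding $K$.* Recolour $K$ white. The new colouring has law $\mathbb P_p(\,\cdot\mid K\text{ is white})$, so it too has a unique infinite black cluster $I_K$ almost surely. Deleting $K$ splits $I$ into finitely many components, of which only $I_K$ is infinite. Thus $I\setminus I_K$ is a.s. finite.

Choose a finite set $K'\supseteq K$ that contains $I\setminus I_K$ with probability at least $1-\theta/2$. For $x\in V\setminus K'$, the increasing event $\{x\in I_K\}$ has probability at least $\theta/2$. By Harris's inequality,
$$\mathbb P_p(\text{a black walk avoiding $K$ joins $x$ to $y$})\ge2\delta
\qquad(x,y\in V\setminus K'). \tag{2}$$

*Step 2: move one endpoint once around $o$.* Take a cycle $x_0,x_1,\dots,x_n=x_0$ of $M$ surrounding $K'$. The *angle* of a walk avoiding $o$ is the total change of argument along it, as seen from $o$. Let $\alpha_i$ be the angle of $x_0x_1\cdots x_i$, so that $\alpha_0=0$ and $\alpha_n=\pm2\pi$. Define the increasing events
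$$
\begin{aligned}
A_i&=\{\text{some black walk from $x_0$ to $x_i$ avoids $K$ and has angle }\alpha_i\},\\
B_i&=\{\text{some black walk from $x_0$ to $x_i$ avoids $K$ and has angle}\ne\alpha_i\}.
\end{aligned}
$$
By (2), $\mathbb P_p(A_i)+\mathbb P_p(B_i)\ge2\delta$. Moreover,
$$A_n\subseteq W_K,\qquad A_i\cap B_{i+1}\subseteq W_K\quad(0\le i<n).$$
For the second inclusion, follow the walk given by $A_i$, cross the edge $x_ix_{i+1}$, and return along the walk given by $B_{i+1}$. This closed walk is black, avoids $K$, and has non-zero angle.

Since $\mathbb P_p(A_0)=p\ge\theta\ge\delta$, there is a largest $i$ with $\mathbb P_p(A_i)\ge\delta$. If $i=n$, then (1) follows at once. Otherwise $\mathbb P_p(B_{i+1})\ge\delta$, and Harris's inequality gives
$$\mathbb P_p(W_K)\ge\mathbb P_p(A_i)\,\mathbb P_p(B_{i+1})\ge\delta^2.\qquad∎$$

## 4. Proof of part (a)

The converse direction is the classical argument from exponential decay. It is used in [GL1] for amenable graphs, but it does not need amenability. The following lemma is proved in the appendix.

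**Lemma 3.** *Let $H$ be an infinite, connected, locally finite, quasi-transitive graph, and let $q<p_c(H)$. There is an integer $R\ge1$ such that, for all $x$ and $n$, the probability in $q$-percolation that an open path of length $n$ starts at $x$ is at most $2^{-\lfloor n/R\rfloor}$.*

**Proposition 4.** *If $1-p<p_c(G_2)$, then $\mathbb P_p$-a.s. there is exactly one infinite black cluster.*

*Proof.* Almost surely there is no infinite white cluster. By Lemma 1(ii), any two sites are then surrounded by a common black cycle. This cycle meets every infinite path from either site, so there is at most one infinite black cluster.

Let $(x_k)_{k\in\mathbb Z}$ be a geodesic of $M$. For $k\ge1$, let $D_k$ be the event that a white path of $G_2$ of length at least $k/\ell$ starts at $x_k$. By Lemma 3 and Borel–Cantelli, a.s. only finitely many $D_k$ occur.

Suppose there is no infinite black cluster. Then for every $m$ some white cycle surrounds $\{x_{-m},\dots,x_m\}$. It contains $x_k$ and $x_{-j}$ for some $j,k>m$. These vertices are at distance at least $k/\ell$ in $G_2$, so $D_k$ occurs. Hence infinitely many $D_k$ occur, which has probability zero. ∎

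By Proposition 2, almost sure uniqueness on $G_1$ at $p$ implies $p\ge1-p_c(G_2)$. By Proposition 4, it holds whenever $p>1-p_c(G_2)$. Therefore $p_u(G_1)=1-p_c(G_2)$, which proves (a). ∎

## 5. Proof of part (b)

Part (a), applied to $(G,G_*)$, gives
$$p_u(G)+p_c(G)=1+p_c(G)-p_c(G_*).$$
This is at least 1 because $G\subseteq G_*$. It equals 1 if $G$ is a triangulation, because then $G_*=G$.

From now on, let $M=G$ be transitive and not a triangulation. If $p_c(G)=1$, the left side equals 2. So it remains to prove that $p_c(G_*)<p_c(G)$ when $0<p_c(G)<1$.

The neighbours in $T$ of a site $v$, in their cyclic order, form a cycle $L(v)$.

**Lemma 5.** *No cycle $L(v)$ has a chord in $T$.*

*Proof.* If $xy$ is a chord, then the triangle $vxy$ has a site inside it. It therefore has a vertex $z\in V$ inside it, because a centre has at least four neighbours, all in $V$. By transitivity, some doubly infinite geodesic of $G$ passes through $z$. Both of its halves meet the triangle. This gives two non-consecutive vertices of the geodesic that are adjacent in $T$, and hence in $G$, a contradiction. ∎

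### Moving a pivotal site

We now allow arbitrary colourings of all sites, including centres. Fix $o\in V$, and let $A$ be the event that $o$ lies in an infinite black cluster. Distances $d$ and balls $B(v,r)$ refer to $T$.

**Lemma 6.** *Suppose $d(o,v)\ge3$ and $v$ is pivotal for $A$. Then any neighbour $f$ of $v$ can be made pivotal for $A$ by changing colours only in $B(v,2)$.*

*Proof.* A *cross at $u$* is a pair $(P,C)$, where $P$ is an infinite path from $o$, $C$ is a cycle surrounding $o$, and $P\cap C=\{u\}$.

A site $u\neq o$ is pivotal if and only if there is a cross at $u$ with $P\setminus\{u\}$ black and $C\setminus\{u\}$ white. Such a cross clearly makes $u$ pivotal. Conversely, if $u$ is pivotal, colour it black to find $P$, and colour it white to find $C$ by Lemma 1(i). These must meet, and they can meet only at $u$.

Start with such a cross at $v$. It suffices to turn it into a cross at $f$ in such a way that every site added to $P$ or to $C$ lies in $B(v,2)$. The new cross can then be coloured as required by changes within that ball.

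We use the following operation. Let $Q$ be a path from $v$ to another site $z\in P\cup C$, with no edge or interior site in $P\cup C$. *Rerouting along $Q$* produces a new cross at $v$:

- If $z\in P$, substitute $Q$ for the segment of $P$ between $v$ and $z$.
- If $z\in C$, substitute $Q$ for one of the two arcs of $C$ between $v$ and $z$. The winding numbers about $o$ of the two possible cycles add up to that of $C$, so we can choose one that surrounds $o$.

Write $L=L(v)$. Call the four neighbours of $v$ along $P$ and $C$ the *ports*. Call the cross *tidy* if the ports are its only sites on $L$.

*Step 1: make the cross tidy.* If $z\in L\cap(P\cup C)$ is not a port, reroute along the edge $vz$. This reduces $|L\cap(P\cup C)|$. Repeat until the cross is tidy.

*Step 2: make $f$ a port.* Let $x^-,x,x^+$ be consecutive on $L$, where $x$ is a port and $x^+$ is not. We construct a tidy cross in which $x^+$ is a port. Repeating this around $L$ makes $f$ a port.

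Let $x'\ne v$ be the other neighbour of $x$ along $P$ or $C$. We claim that $x'\notin L$. Otherwise, by tidiness, $x'$ would be the second port of the same curve, and that curve would be the triangle $vxx'$. But $P$ is a path, and $C$ cannot be this triangle, which bounds a face by Lemma 5.

Now $L(x)\setminus\{v\}$ is a path from $x^+$ to $x^-$. Its interior contains $x'$ and, by Lemma 5, avoids $L$. Follow it from $x^+$ until it first meets $P\cup C$, at a site $z$. This happens no later than $x'$, so $z\notin L$. Reroute along $v,x^+,\dots,z$.

One old port is removed, and $x^+$ is the only site of $L$ that is added. So the new cross is tidy and has $x^+$ as a port. All added sites lie in $L(x)\subseteq B(v,2)$.

*Step 3: move the crossing to $f$.* Let $a,a'$ be the ports on $P$, and $c,c'$ those on $C$. One of $a,a'$ is inside $C$ and the other is outside. Hence both arcs of $L$ between them meet $C$, and the ports alternate around $L$.

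- If $f\in\{c,c'\}$, replace the segment $a,v,a'$ of $P$ by the arc of $L$ from $a$ to $a'$ through $f$.
- If $f\in\{a,a'\}$, replace the segment $c,v,c'$ of $C$ by the arc of $L$ from $c$ to $c'$ through $f$. This alters $C$ by boundaries of faces at $v$, so its winding number about $o$ is unchanged.

In both cases, tidiness shows that the interior of the new arc meets the old cross only at $f$. The result is therefore a cross at $f$. ∎

### Interpolation

We finish by the method of Aizenman and Grimmett [AG]. We vary only finitely many parameters, all away from $o$, so there are no boundary cases.

Write $p_c=p_c(G)$, and set
$$\eta=\tfrac12\min(p_c,1-p_c),\qquad b=\max_u|B(u,2)|,\qquad \varepsilon=\frac{\eta^b}{6b}.$$
By transitivity, every vertex $v$ is adjacent to some centre $f(v)$. For $n>3$, let
$$\Lambda=\{v\in V:3\le d(o,v)\le n\}.$$
For $t\in[0,1]$, let $\mu_t$ be the product measure with the following probabilities of being black.

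| Sites | Probability |
|---|---|
| vertices in $\Lambda$ | $p_c+\varepsilon-2\varepsilon t$ |
| other vertices | $p_c+\varepsilon$ |
| centres in $f(\Lambda)$ | $(1+t)/3$ |
| other centres | $1/3$ |

All these numbers lie in $[\eta,1-\eta]$, so each colouring of $B(v,2)$ has probability at least $\eta^b$. Conditioning on the colours outside this ball and applying Lemma 6 gives
$$\mu_t(f(v)\text{ is pivotal})\ge\eta^b\,\mu_t(v\text{ is pivotal})\qquad(v\in\Lambda).$$
Each centre equals $f(v)$ for at most $b$ vertices $v$. By Russo's formula and the choice of $\varepsilon$,
$$\frac{d}{dt}\mu_t(A)=\frac13\sum_{u\in f(\Lambda)}\mu_t(u\text{ is pivotal})-2\varepsilon\sum_{v\in\Lambda}\mu_t(v\text{ is pivotal})\ge0.$$
Hence $\mu_1(A)\ge\mu_0(A)\ge\rho$, where $\rho>0$ is the probability that $o$ lies in an infinite cluster of $(p_c+\varepsilon)$-percolation on $G$. Neither $\rho$ nor $\varepsilon$ depends on $n$.

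Let $\nu$ be the product measure in which vertices are black with probability $p_c-\varepsilon$ and all centres are black. On $A$, some black path within the annulus $\{3\le d(o,\cdot)\le n\}$ joins distance 3 to distance $n$. On this annulus $\nu$ dominates $\mu_1$, so such a path has $\nu$-probability at least $\rho$.

Letting $n\to\infty$, we find that with $\nu$-probability at least $\rho$ an infinite black cluster meets $B(o,3)$. Since $\nu$ describes $(p_c-\varepsilon)$-percolation on $G_*$,
$$p_c(G_*)\le p_c(G)-\varepsilon.$$
This completes the proof of the theorem. ∎

## Appendix: proof of Lemma 3

Subcritical exponential decay is due to Menshikov and to Aizenman and Barsky; see [AV] for quasi-transitive graphs. The proof below is that of Duminil-Copin and Tassion [DT], written for sites. Here $\mathbb P_t$ denotes $t$-percolation on $H$.

Call a path *good* if all its sites, except possibly the first, are open. For a finite set $S\ni x$ and a site $y\notin S$, let $E(x,S,y)$ be the event that some path from $x$ to $y$ has all its interior sites open and in $S$. Put
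$$\varphi_t(x,S)=\sum_{y\notin S}\mathbb P_t(E(x,S,y)).$$

We claim that every $x$ lies in a finite set $S_x$ with $\varphi_q(x,S_x)\le\frac12$. Suppose this fails for some $x$. Take a finite set $\Lambda\ni x$. Let $\mathcal S\subseteq\Lambda$ be the set of sites from which no good path reaches $\Lambda^c$, and let $D=\{x\notin\mathcal S\}$.

For $S\subseteq\Lambda$, the event $\{\mathcal S=S\}$ says that all sites of $\partial S$ are closed and that every site outside $S$ has a good path to $\Lambda^c$ avoiding $S$. It depends only on sites outside $S$, so it is independent of $E(x,S,y)$. If $x\in S$ and both events occur, then $y$ is pivotal for $D$. By Russo's formula, for $t\ge q$,
$$\frac d{dt}\mathbb P_t(D)\ge\sum_{S:\,x\in S\subseteq\Lambda}\mathbb P_t(\mathcal S=S)\,\varphi_t(x,S)\ge\tfrac12\bigl(1-\mathbb P_t(D)\bigr).$$
Thus $\mathbb P_t(D)\ge1-e^{-(t-q)/2}$ for every $\Lambda$. So percolation occurs at every $t>q$, contradicting $q<p_c(H)$. This proves the claim.

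By quasi-transitivity, we may choose the sets $S_x$ with sizes bounded by some $R$. Let $a_n$ be the supremum over $x$ of the $\mathbb P_q$-probability that a good path of length $n$ starts at $x$. If $n\ge R$, such a path first leaves $S_x$ within $R$ steps, at some site $y$. Then $E(x,S_x,y)$ occurs disjointly from the event that a good path of length $n-R$ starts at $y$. Summing the BK inequality over $y$ gives $a_n\le\frac12a_{n-R}$. Hence $a_n\le2^{-\lfloor n/R\rfloor}$. ∎

## Further credit

Moving a geometric object until two probabilities balance, and then applying positive association, is a theme of the non-coexistence proofs in [S, DRT, GHZ]. These descend from Zhang's argument (see [G]). I do not recall seeing the winding-number argument of Proposition 2 or the rerouting argument of Lemma 6 elsewhere.

## References

- [AG] M. Aizenman, G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, *J. Stat. Phys.* 63 (1991).
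- [AV] T. Antunović, I. Veselić, Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs, *J. Stat. Phys.* 130 (2008).
- [BS] I. Benjamini, O. Schramm, Percolation in the hyperbolic plane, *J. Amer. Math. Soc.* 14 (2001).
- [DRT] H. Duminil-Copin, A. Raoufi, V. Tassion, Sharp phase transition for random-cluster and Potts models via decision trees, *Ann. of Math.* 189 (2019).
- [DT] H. Duminil-Copin, V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, *Comm. Math. Phys.* 343 (2016).
- [G] G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
- [GHZ] A. Glazman, M. Harel, N. Zelesko, Planar percolation and the loop O(n) model, preprint (2025).
- [GL1] G. Grimmett, Z. Li, Hyperbolic site percolation, arXiv:2203.00981.
- [GL2] G. Grimmett, Z. Li, Percolation critical probabilities of matching lattice-pairs, *Random Structures Algorithms* (2024).
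- [K] H. Kesten, *Percolation Theory for Mathematicians*, Birkhäuser, 1982.
- [L] Z. Li, Planar site percolation on semi-transitive graphs, preprint (2023).
- [LP] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
- [S] S. Sheffield, *Random Surfaces*, Astérisque 304 (2005).
- [SE] M. Sykes, J. Essam, Exact critical percolation probabilities for site and bond problems in two dimensions, *J. Math. Phys.* 5 (1964).
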